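\documentclass[oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs,mathtools,enumerate,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\ud}{\mathrm d}
\newcommand{\uD}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short existence proof for surfaces with spontaneous curvature}
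\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Scharrer's theorem that, below an energy threshold, the Helfrich functional has a smoothly embedded minimiser among surfaces of bounded genus with prescribed area and volume. It is shown with one explicit vector field that surfaces below the threshold have conformal area less than $8\pi$. Such a bound passes to limits of measures and rules out multiple points before anything is known about the energy of the limit. Lower semi-continuity is then elementary, and neither varifold theory nor a diameter theorem is required. The threshold obtained is explicit.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Canham \cite{Canham} and Helfrich \cite{Helfrich} explained the shapes of red blood cells and lipid vesicles by a variational principle: the membrane bends as little as its area and the volume of its contents allow. For a closed surface $\Sigma\subset\R^3$, bending is measured by the \emph{Helfrich functional}
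\begin{equation*}
	\CH_{c_0}(\Sigma)\vcentcolon=\frac14\int_\Sigma|H-c_0n|^2\,\ud\mu .
\end{equation*}
Here $\mu$ is the area measure, $n$ the inner unit normal, $H$ the trace of the second fundamental form, and $c_0\in\R$ the \emph{spontaneous curvature}. Write $\CA(\Sigma)$ for the area and $\CV(\Sigma)$ for the enclosed volume. For an integer $G\ge0$, let $\mathcal S_G$ consist of the closed smoothly embedded surfaces in $\R^3$ of genus at most $G$. Given $a_0,v_0>0$, the question is whether
\begin{equation}\label{eq:eta}
	\eta_G(c_0,a_0,v_0)\vcentcolon=\inf\{\CH_{c_0}(\Sigma)\colon \Sigma\in\mathcal S_G,\ \CA(\Sigma)=a_0,\ \CV(\Sigma)=v_0\}
\end{equation}
is a minimum. In general it is not, since minimising sequences may pinch \cite[Example 1.2]{RS23}. Scharrer \cite[Theorem 1.1]{Scharrer} proved that it is a minimum below a certain energy threshold. The purpose of this article is a short proof of his theorem in the following explicit form.

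\begin{theorem}\label{T}
	Suppose $\eta_G(c_0,a_0,v_0)<8\pi+\Gamma(c_0,a_0,v_0)$, where
	\begin{equation}\label{eq:Gamma}
		\Gamma(c_0,a_0,v_0)\vcentcolon=
		\begin{dcases*}
			\frac{|c_0|v_0}{2a_0}&for $c_0<0$,\\
			-4c_0(6\pi^2v_0)^{\frac13}&for $c_0\ge0$.
		\end{dcases*}
	\end{equation}
	Then some connected member of $\mathcal S_G$ attains the infimum \eqref{eq:eta}.
\end{theorem}

\begin{remark*}
	In \cite[Theorem 1.1]{Scharrer}, attainment is asserted for some $\Gamma$ which is at least
	\begin{equation*}
		4\pi\Bigl(\sqrt{1+\tfrac{|c_0|v_0}{8\pi^2C^2a_0}}-1\Bigr)\quad\text{for $c_0<0$},\qquad -6c_0(4\pi^2v_0)^{\frac13}\quad\text{for $c_0\ge0$},
	\end{equation*}
	with an unspecified universal constant $C$. Since $\sqrt{1+t}-1\le t/2$ and $4^3\cdot6<6^3\cdot4$, the number \eqref{eq:Gamma} satisfies both bounds with $C=1$. It makes no difference whether disconnected surfaces are admitted to $\mathcal S_G$, as these never lie below the threshold, see Corollary~\ref{cor:connected}.
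\end{remark*}

For $G=0$, a theorem of this kind was obtained earlier by Rupp--Scharrer \cite[Theorem 1.6]{RS23}, building on Mondino--Scharrer \cite{MS}. The proof in \cite{Scharrer} starts from the theory of weak immersions and adds two substantial results: a lower semi-continuity theorem for oriented curvature varifolds, and a diameter bound in terms of $\int|H-c_0n|\,\ud\mu$. Both are of independent interest, but neither is used or reproved here. Apart from textbook material, the present proof quotes four results on weak immersions, all of which are also used in \cite{Scharrer}. They are stated in Section~\ref{sec:known}.

\subsection{Conformal area}
The main task is to show that the limit of a minimising sequence has no multiple points. In \cite{Scharrer}, this is done by applying the Li--Yau inequality of \cite{RS23} to the limit. For that the energy of the limit must be bounded first, so lower semi-continuity has to be proved while multiple sheets are still possible.

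Here the two steps are taken in the opposite order. For a Radon measure $\mu$ on $\R^3$ let
\begin{equation}\label{eq:conformal_area}
	\DD(\mu,y,\rho)\vcentcolon=\int\frac{4\rho^2}{(\rho^2+|x-y|^2)^2}\,\ud\mu x,\qquad \CC(\mu)\vcentcolon=\sup_{y\in\R^3,\,\rho>0}\DD(\mu,y,\rho).
\end{equation}
If $\mu$ is the area measure of a surface, then $\CC(\mu)$ is the largest area of its images in the unit $3$-sphere under inverse stereographic projections, that is, the \emph{conformal area} of Li--Yau \cite{LY}. It dominates $4\pi$ times the density at every point. Unlike a bound on the density, a bound on $\CC$ is inherited by weak limits. Theorem~\ref{thm:conformal_area} states that each surface below the threshold satisfies
\begin{equation*}
	\CC(\mu)\le\CH_{c_0}(\Sigma)-\Gamma<8\pi .
\end{equation*}
For $c_0<0$, no general diameter bound is needed to prove this. The reason is the inequality $\CH_{c_0}\ge4\pi+8\pi|c_0|\CV/\CA$ of Lemma~\ref{lem:iso}, which confines the problem to the range $|c_0|v_0/a_0<2/3$. In that range it suffices to add up the energy in two disjoint balls.

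\subsection{Lower semi-continuity}
The Helfrich energy can jump up when sheets of opposite orientation merge \cite[Section 4]{Scharrer}. Positive results that allow for multiple sheets are found in \cite{MS,Eichmann} and \cite[Section 7]{Scharrer}. That limits of unit density are much easier was already observed for $c_0\le0$ in \cite[Lemma 3.8]{Scharrer}, and the regularity of varifolds with density below two is studied in \cite{RS24}. In the present argument the limit is known beforehand to be an embedded surface of multiplicity one. Reshetnyak's continuity theorem then gives the convergence of the inner normals, and lower semi-continuity follows by duality for every $c_0$, see Lemma~\ref{lem:lsc}.

\section{Preliminaries}\label{sec:prelim}
This section fixes the class of competitors and lists the results taken from the literature.

\subsection{Measures}
The open ball with centre $y$ and radius $r$ is $B_r(y)$. Lebesgue and Hausdorff measures are written $\SL^3$ and $\SH^2$. Convergence of Radon measures is tested with continuous functions of compact support. The \emph{lower density} of $\mu$ at $y$ is $\Theta_*(\mu,y)\vcentcolon=\liminf_{r\to0+}\mu(B_r(y))/(\pi r^2)$.

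\begin{lemma}\label{lem:density}
	Suppose $\mu$ is a Radon measure on $\R^3$ and $y\in\R^3$. Then
	\begin{equation}\label{eq:density}
		4\pi\Theta_*(\mu,y)\le\liminf_{\rho\to0+}\DD(\mu,y,\rho).
	\end{equation}
	In particular, if $\mu_k\to\mu$ and $\sup_k\CC(\mu_k)<8\pi$, then $\Theta_*(\mu,y)<2$.
\end{lemma}

\begin{proof}
	By Fubini's theorem,
	\begin{equation*}
		\DD(\mu,y,\rho)=\int_0^\infty\frac{16\pi t^3}{(1+t^2)^3}\,\frac{\mu(B_{\rho t}(y))}{\pi(\rho t)^2}\,\ud t,\qquad\text{where}\quad\int_0^\infty\frac{16\pi t^3}{(1+t^2)^3}\,\ud t=4\pi .
	\end{equation*}
	Thus \eqref{eq:density} follows from Fatou's lemma. The integrand in \eqref{eq:conformal_area} is positive and continuous, so $\DD(\mu,y,\rho)\le\liminf_{k\to\infty}\DD(\mu_k,y,\rho)\le\sup_k\CC(\mu_k)$, which gives the second statement.
\end{proof}

\subsection{Weak surfaces}
\begin{definition}
	Let $M$ be a closed connected oriented smooth surface. A \emph{weak embedding} is a map $f\in W^{2,2}(M,\R^3)$ which is bi-Lipschitz onto its image. The image $\Sigma=f(M)$ is called a \emph{weak surface}. Its genus is that of $M$, and its area measure is $\mu=\mu_\Sigma\vcentcolon=\SH^2\llcorner\Sigma$.
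\end{definition}

Functions on $\Sigma$ and on $M$ are identified by means of $f$. Since $\Sigma$ is rectifiable, $\mu$-almost all of its points have density one, and these points are dense in $\Sigma$. The metric $g_{ij}=\langle\partial_if,\partial_jf\rangle$ and its inverse are of class $W^{1,2}\cap L^\infty$. Hence the product rule shows, as in the smooth case, that $H\vcentcolon=\Delta_gf=g^{ij}(\partial_i\partial_jf)^\bot$ is a normal field of class $L^2$. Integration by parts gives
\begin{equation}\label{eq:first_variation}
	\int\Div_\Sigma X\,\ud\mu=-\int\langle H,X\rangle\,\ud\mu\qquad\text{for all Lipschitz $X\colon\R^3\to\R^3$},
\end{equation}
where $\Div_\Sigma X\vcentcolon=g^{ij}\langle\partial_i(X\circ f),\partial_jf\rangle$. In particular, $H$ depends only on $\Sigma$ and not on $f$. By the Jordan--Brouwer theorem, $\R^3\setminus\Sigma$ has exactly two components. The bounded one is denoted by $E$.

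\begin{lemma}\label{lem:divergence}
	Suppose $f$ is a weak embedding, and let $\nu\vcentcolon=\partial_1f\times\partial_2f/|\partial_1f\times\partial_2f|$ in positive charts. Then one of the two fields $n=\pm\nu$ satisfies
	\begin{equation}\label{eq:divergence}
		\int_E\Div X\,\ud\SL^3=-\int\langle n,X\rangle\,\ud\mu\qquad\text{for all Lipschitz $X\colon\R^3\to\R^3$}.
	\end{equation}
\end{lemma}

\begin{proof}
	Stokes' theorem, applied to smooth approximations of $f$, gives $\int\langle\curl Y,\nu\rangle\,\ud\mu=0$ for all smooth $Y$. Thus the vector measure $\nu\mu$ is the gradient of some $w\in BV_{\mathrm{loc}}(\R^3)$. This function is constant on both components of $\R^3\setminus\Sigma$, and $\SL^3(\Sigma)=0$. Therefore $\nu\mu=m\uD\chi_E$ for some $m\neq0$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, $|\uD\chi_E|$ is the restriction of $\SH^2$ to a subset of $\Sigma$, so $|m|=1$. This proves \eqref{eq:divergence} for smooth $X$, and mollification gives the general case.
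\end{proof}

With this inner normal $n$ and $\CV(\Sigma)\vcentcolon=\SL^3(E)$, the functionals $\CH_{c_0}$, $\CA$, $\CV$ are defined for all weak surfaces. A similar divergence theorem is contained in \cite[Lemma 6.6]{RS23}.

\subsection{Conformal immersions}\label{sec:known}
A map $f$ of class $W^{2,2}_{\mathrm{loc}}$ from a Riemann surface to $\R^3$ is a \emph{conformal immersion} if in each conformal chart $g_{ij}=e^{2u}\delta_{ij}$ with $u\in L^\infty_{\mathrm{loc}}$. A continuous map on a closed Riemann surface is a \emph{branched conformal immersion} if it is a conformal immersion away from finitely many points, with finite area and square integrable second fundamental form. The push forward to $\R^3$ of the area measure of $g$ is denoted by $\mu_f$.

\begin{theorem}[{Toro, M\"uller--\v Sver\'ak, H\'elein; see \cite[Section 1]{Riv14}}]\label{thm:isothermal}
	Each weak embedding becomes a conformal immersion of a closed Riemann surface after a bi-Lipschitz change of parameters.
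\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{KL}}]\label{thm:branch}
	Suppose $f$ is a branched conformal immersion and $z$ is a conformal chart centred at $p$. Then $u-m\log|z|$ is bounded near $p$ for some integer $m\ge0$, and the restriction of $f$ to any small disc about $p$ induces a measure of density $m+1$ at $f(p)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{CL}}]\label{thm:compactness}
	Suppose $f_k$ are conformal immersions of closed connected Riemann surfaces of one genus $\gamma$, with uniformly bounded areas and $L^2$-norms of the mean curvature. Suppose also that their images contain the origin and have diameters bounded away from zero. Then there exist a closed, possibly disconnected Riemann surface $M$ whose components have genus at most $\gamma$, and a branched conformal immersion $f\colon M\to\R^3$ with connected image, such that along a subsequence $\mu_{f_k}\to\mu_f$ and the images converge to $f(M)$ in the Hausdorff distance.
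\end{theorem}

Here $M$ is the disjoint union of the closed components of the stratified limit surface of \cite{CL}. The convergence of the measures expresses the local weak $W^{2,2}$-convergence without loss of area established there.

\begin{theorem}[{\cite[Theorem 4.3]{MS}, based on \cite{Riv08}}]\label{thm:regularity}
	Suppose $f$ is a conformal immersion of a closed Riemann surface $M$, $\alpha,\beta\in\R$, and $\frac{\ud}{\ud t}\big|_{t=0}(\CH_{c_0}+\alpha\CA+\beta\CV)(f+t\omega)=0$ for all $\omega\in C^\infty(M,\R^3)$. Then $f$ is of class $C^\infty$.
\end{theorem}

In this statement the normal is $\nu$, and $\CV$ is the integral of $-\frac13\langle f,\nu\rangle$ with respect to area. The constants $\alpha,\beta$ enter the equation through terms of lower order, and their signs play no role. They will be Lagrange multipliers, as in \cite[Theorem 1.7]{MS} and \cite{RS23,Scharrer}.

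The following standard blow-up argument leads back from conformal immersions to weak surfaces.

\begin{lemma}\label{lem:bilipschitz}
	An injective conformal immersion $f$ of a closed connected Riemann surface is a weak embedding.
\end{lemma}

\begin{proof}
	Since $u$ is bounded, $f$ is Lipschitz. Assume that $|f(p_k)-f(q_k)|/\dist(p_k,q_k)\to0$ for some $p_k\ne q_k$. By injectivity, $p_k$ and $q_k$ have a common limit along a subsequence. In a chart about that point let $r_k\vcentcolon=|q_k-p_k|$ and
	\begin{equation*}
		F_k(z)\vcentcolon=r_k^{-1}\bigl(f(p_k+r_kz)-f(p_k)\bigr)\qquad\text{for $|z|<2$}.
	\end{equation*}
	These maps are uniformly Lipschitz, and $\|\uD^2F_k\|_{L^2}=\|\uD^2f\|_{L^2(B_{2r_k}(p_k))}\to0$. Hence a subsequence converges uniformly and in $W^{1,2}$ to a linear map $L$. The lower bound on $u$ makes $L$ injective. On the other hand, $F_k(e_k)\to0$ for the unit vectors $e_k=(q_k-p_k)/r_k$, a contradiction.
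\end{proof}

\section{Conformal area bounds}\label{sec:conformal_area}
In this section, the conformal area is estimated by the Helfrich energy (Theorem~\ref{thm:conformal_area}). All estimates come from the single inequality of Lemma~\ref{lem:test}.

Throughout, $\Sigma$ is either a weak surface or a closed smoothly embedded surface which may be disconnected. In the second case, $E$ is the bounded open set with boundary $\Sigma$ that lies on exactly one side of each component. In both cases \eqref{eq:first_variation} and \eqref{eq:divergence} hold, and $E$ lies in the convex hull of $\Sigma$. Abbreviate
\begin{equation*}
	h\vcentcolon=H-c_0n,\qquad a\vcentcolon=\CA(\Sigma),\qquad v\vcentcolon=\CV(\Sigma).
\end{equation*}

\begin{lemma}\label{lem:test}
	Suppose $y\in\R^3$ and $\rho,R>0$. Let $s(x)\vcentcolon=\rho^2+|x-y|^2$, $\kappa\vcentcolon=1/s+2\rho^2/s^2$, and $U\vcentcolon=\{s<R^2\}$. Then
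	\begin{align}\label{eq:local}
		\DD(\mu,y,\rho)&\le\frac14\int_U|h|^2\,\ud\mu+\frac{4a}{R^2}+2c_0\int_{E\cap U}\Bigl(\kappa-\frac3{R^2}\Bigr)\,\ud\SL^3,\\ \label{eq:global}
		\DD(\mu,y,\rho)&\le\CH_{c_0}(\Sigma)+2c_0\int_E\kappa\,\ud\SL^3.
	\end{align}
\end{lemma}

\begin{proof}
	The field $X(x)\vcentcolon=\max\{1/s(x)-1/R^2,0\}(x-y)$ is Lipschitz. By \eqref{eq:first_variation} and \eqref{eq:divergence},
	\begin{equation}\label{eq:identity}
		\int\bigl(\Div_\Sigma X+\langle h,X\rangle\bigr)\,\ud\mu=c_0\int_E\Div X\,\ud\SL^3.
	\end{equation}
	Both integrands vanish almost everywhere outside $U$. On $U$, with $w\vcentcolon=(x-y)^\bot/s$, one computes
	\begin{equation*}
		\Div X=\kappa-\frac3{R^2},\qquad\Div_\Sigma X=\frac{2\rho^2}{s^2}-\frac2{R^2}+2|w|^2,
	\end{equation*}
	and, since $h$ is normal,
	\begin{equation*}
		\langle h,X\rangle=\Bigl(1-\frac s{R^2}\Bigr)\langle h,w\rangle\ge-|h||w|\ge-2|w|^2-\frac18|h|^2.
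	\end{equation*}
	Inserting this into \eqref{eq:identity} and multiplying by $2$ yields
	\begin{equation*}
		\int_U\frac{4\rho^2}{s^2}\,\ud\mu\le\frac14\int_U|h|^2\,\ud\mu+\frac{4\mu(U)}{R^2}+2c_0\int_{E\cap U}\Bigl(\kappa-\frac3{R^2}\Bigr)\,\ud\SL^3.
	\end{equation*}
	Outside $U$ one has $4\rho^2/s^2\le4/s\le4/R^2$, and \eqref{eq:local} follows. Letting $R\to\infty$ gives \eqref{eq:global}.
\end{proof}

\begin{remark*}
	The field $X$ is a regularisation of the one in Simon's monotonicity formula \cite[Section 1]{Simon}. Turning the spontaneous curvature into a volume integral is the idea of Rupp--Scharrer \cite{RS23}, whose Li--Yau inequality is the limit of \eqref{eq:global} as $\rho\to0+$. For $c_0=0$, \eqref{eq:global} is due to Li--Yau \cite{LY}.
\end{remark*}

\begin{lemma}\label{lem:iso}
	If $c_0\le0$, then $\CH_{c_0}(\Sigma)\ge4\pi+8\pi|c_0|v/a$.
\end{lemma}

\begin{proof}
	Let $\rho\to0+$ in \eqref{eq:global}. By \eqref{eq:density}, $\kappa\ge1/s$, and monotone convergence,
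	\begin{equation}\label{eq:Li-Yau}
		4\pi+2|c_0|\int_E\frac{\ud\SL^3x}{|x-y|^2}\le\CH_{c_0}(\Sigma)\qquad\text{for $\mu$-almost all $y$}.
	\end{equation}
	Given $x\in E$ and $0<\eps<\dist(x,\Sigma)$, the field $Y(y)\vcentcolon=(y-x)/\max\{|y-x|,\eps\}^3$ has divergence $3\eps^{-3}\chi_{B_\eps(x)}$. Thus \eqref{eq:divergence} gives the solid angle estimate
	\begin{equation*}
		4\pi=-\int\langle n,Y\rangle\,\ud\mu\le\int\frac{\ud\mu y}{|x-y|^2}.
	\end{equation*}
	Integrating \eqref{eq:Li-Yau} with respect to $\mu$ and using Fubini's theorem, one obtains $4\pi a+8\pi|c_0|v\le a\,\CH_{c_0}(\Sigma)$.
\end{proof}

\begin{theorem}\label{thm:conformal_area}
	Suppose $\CH_{c_0}(\Sigma)<8\pi+\Gamma$ for $\Gamma\vcentcolon=\Gamma(c_0,a,v)$. Then $\CC(\mu)\le\CH_{c_0}(\Sigma)-\Gamma$.
\end{theorem}

\begin{proof}
	Fix $y\in\R^3$ and $\rho>0$, and let $s,\kappa$ be as in Lemma~\ref{lem:test}.

	First let $c_0\ge0$, and choose $t>0$ with $\SL^3(B_t(y))=v$. The function $\kappa$ decreases with the distance to $y$ and is the divergence of $(x-y)/s$. Therefore
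	\begin{equation*}
		\int_E\kappa\,\ud\SL^3\le\int_{B_t(y)}\kappa\,\ud\SL^3=\frac{4\pi t^3}{\rho^2+t^2}\le4\pi t=2(6\pi^2v)^{\frac13},
	\end{equation*}
	and \eqref{eq:global} gives $\DD(\mu,y,\rho)\le\CH_{c_0}(\Sigma)-\Gamma$.

	Now let $c_0<0$ and $\lambda\vcentcolon=|c_0|v/a$, so that $\Gamma=\lambda/2$. By Lemma~\ref{lem:iso}, $4\pi+8\pi\lambda<8\pi+\lambda/2$, whence $\lambda<2/3$. There are two cases.

	If $s\le4a$ on $\Sigma$, then $s\le4a$ on $E$ by convexity. Thus $\kappa\ge1/(4a)$ on $E$, and \eqref{eq:global} gives $\DD(\mu,y,\rho)\le\CH_{c_0}(\Sigma)-\lambda/2$.

	Otherwise $s(z)>4a$ at some point $z\in\Sigma$ of density one. Take $R\vcentcolon=\sqrt a$. Since $\sqrt s$ is $1$-Lipschitz, $U=\{s<R^2\}$ is disjoint from $B\vcentcolon=B_R(z)$. Apply \eqref{eq:local} at $(y,\rho)$, and again at $(z,\rho')$ with $\rho'\to0+$. Discarding the nonpositive terms that contain $\kappa$ and using \eqref{eq:density}, one finds
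	\begin{align*}
		\DD(\mu,y,\rho)&\le\frac14\int_U|h|^2\,\ud\mu+4+\frac{6|c_0|}{a}\SL^3(E\cap U),\\
		4\pi&\le\frac14\int_B|h|^2\,\ud\mu+4+\frac{6|c_0|}{a}\SL^3(E\cap B).
	\end{align*}
	The sum of these inequalities gives $\DD(\mu,y,\rho)\le\CH_{c_0}(\Sigma)-(4\pi-8-6\lambda)$. This completes the proof, because $4\pi-8-6\lambda>4\pi-12>1/3>\lambda/2$.
\end{proof}

\begin{remark*}
	Adding up the energy in disjoint balls goes back to \cite[Lemma 1.1]{Simon}. An inequality related to Lemma~\ref{lem:iso} is derived from the diameter bound in \cite[Corollary 6.4]{Scharrer}.
\end{remark*}

\begin{cor}\label{cor:connected}
	A closed smoothly embedded surface $\Sigma$ with $\CH_{c_0}(\Sigma)<8\pi+\Gamma(c_0,a,v)$ is connected.
\end{cor}

\begin{proof}
	If not, translate one component along a straight line until it first touches another. Before the contact, the nesting of the components does not change, so neither do their inner normals, nor $\CA$, $\CV$, $\CH_{c_0}$. By Theorem~\ref{thm:conformal_area}, the conformal areas are bounded by a constant less than $8\pi$. At the moment of contact, the limit of the area measures has a point of density two, contrary to Lemma~\ref{lem:density}.
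\end{proof}

\section{Lower semi-continuity}\label{sec:lsc}
This section treats the only case of lower semi-continuity that will be needed, in which the limit measure is the area measure of a weak surface.

\begin{lemma}\label{lem:lsc}
	Suppose $\Sigma_k$ and $\Sigma$ are weak surfaces in a fixed ball, $\mu_{\Sigma_k}\to\mu_\Sigma$, and $\CV(\Sigma_k)=v_0>0$ for all $k$. Then
	\begin{equation*}
		\CA(\Sigma)=\lim_{k\to\infty}\CA(\Sigma_k),\qquad\CV(\Sigma)=v_0,\qquad\CH_{c_0}(\Sigma)\le\liminf_{k\to\infty}\CH_{c_0}(\Sigma_k)\quad\text{for all $c_0\in\R$}.
	\end{equation*}
\end{lemma}

\begin{proof}
	Quantities belonging to $\Sigma_k$ carry the index $k$. The areas converge since the supports are uniformly bounded. By \eqref{eq:divergence}, $\uD\chi_{E_k}=n_k\mu_k$, so the functions $\chi_{E_k}$ are bounded in $BV$ and relatively compact in $L^1$. If $\chi_F$ is the limit of a subsequence, then $|\uD\chi_F|\le\mu$. Hence $\chi_F$ is almost everywhere constant on each of the two components of $\R^3\setminus\Sigma$. As $F$ is bounded and has volume $v_0>0$, it follows that $\chi_F=\chi_E$ almost everywhere.

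	Consequently $\CV(\Sigma)=v_0$, and $n_k\mu_k\to n\mu$ with convergence of the total masses. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, this implies
	\begin{equation*}
		\int\Phi(x,n_k(x))\,\ud\mu_kx\to\int\Phi(x,n(x))\,\ud\mu x
	\end{equation*}
	for all bounded continuous $\Phi\colon\R^3\times\mathbb S^2\to\R$. Given $X\in C^1_c(\R^3,\R^3)$, take
	\begin{equation*}
		\Phi(\cdot,\xi)\vcentcolon=-2\bigl(\Div X-\langle\uD X(\xi),\xi\rangle\bigr)-2c_0\langle\xi,X\rangle-|X|^2.
	\end{equation*}
	In view of \eqref{eq:first_variation}, the result is
	\begin{equation*}
		\int\bigl(2\langle h,X\rangle-|X|^2\bigr)\,\ud\mu=\lim_{k\to\infty}\int\bigl(2\langle h_k,X\rangle-|X|^2\bigr)\,\ud\mu_k\le\liminf_{k\to\infty}\int|h_k|^2\,\ud\mu_k,
	\end{equation*}
	where again $h=H-c_0n$. It remains to let $X\to h$ in $L^2(\mu)$.
\end{proof}

\section{Embedded minimisers}\label{sec:minimisers}
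In this section, the energy is minimised among weak surfaces. Lemma~\ref{lem:smooth} records the usual Lagrange multiplier argument by which a minimiser is smooth. The proof of Theorem~\ref{T} follows.

\begin{lemma}\label{lem:smooth}
	Suppose $f\colon M\to\R^3$ is a conformal weak embedding whose image minimises $\CH_{c_0}$ among the weak surfaces of the same genus, area, and volume. Then $f$ is a smooth embedding.
\end{lemma}

\begin{proof}
	Orient $M$ so that $\nu=n$. If $\omega\in C^\infty(M,\R^3)$ is small in $C^1$, then $f+\omega$ is again bi-Lipschitz, thus a weak embedding. Its normal $\nu$ is still the inner one. Indeed, by \eqref{eq:divergence} with $X(x)=x$, this is equivalent to the open condition $\int\langle x,\nu\rangle\,\ud\mu<0$.

	The integrands of $\CH_{c_0}$, $\CA$, $\CV$ are polynomials of degree at most two in the second derivatives of the map. Their coefficients depend smoothly on the map and on its differential, which ranges in a compact set of injective matrices. Hence for all $\omega_1,\omega_2,\omega_3\in C^\infty(M,\R^3)$, the map
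	\begin{equation*}
		t\mapsto(\CH_{c_0},\CA,\CV)(f+t_1\omega_1+t_2\omega_2+t_3\omega_3)
	\end{equation*}
	is of class $C^1$ near $0\in\R^3$. Its differential at $0$ is singular, for otherwise the inverse function theorem would allow one to lower $\CH_{c_0}$ while keeping $\CA$ and $\CV$ fixed. The three first variations are therefore linearly dependent:
	\begin{equation*}
		\sigma\,\delta\CH_{c_0}+\alpha\,\delta\CA+\beta\,\delta\CV=0\quad\text{on $C^\infty(M,\R^3)$}\qquad\text{for some $(\sigma,\alpha,\beta)\ne0$}.
	\end{equation*}
	If $\sigma\ne0$, then $f$ is smooth by Theorem~\ref{thm:regularity}. If $\sigma=0$, the formulas $\delta\CA(\omega)=-\int\langle H,\omega\rangle\,\ud\mu$ and $\delta\CV(\omega)=-\int\langle n,\omega\rangle\,\ud\mu$ give $\alpha H+\beta n=0$. Then $\alpha\ne0$, and in conformal charts
	\begin{equation*}
		\Delta f=-\frac\beta\alpha\,\partial_1f\times\partial_2f .
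	\end{equation*}
	The right hand side is bounded, so $\uD f$ is H\"older continuous, and $f$ is smooth by Schauder theory. In both cases $f$ is smooth and bi-Lipschitz, thus an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
	Write $\eta_G$ and $\Gamma$ for the numbers \eqref{eq:eta} and \eqref{eq:Gamma}. Let $\eta_*$ be the infimum of $\CH_{c_0}$ over all weak surfaces of genus at most $G$, area $a_0$, and volume $v_0$. By Corollary~\ref{cor:connected}, every competitor in \eqref{eq:eta} with energy below $8\pi+\Gamma$ is such a surface. Hence $\eta_*\le\eta_G<8\pi+\Gamma$.

	Choose a minimising sequence $\Sigma_k$ for $\eta_*$. One may assume that all $\Sigma_k$ have the same genus and contain the origin, and that $\sup_k\CH_{c_0}(\Sigma_k)<8\pi+\Gamma$. Theorem~\ref{thm:conformal_area} then gives
	\begin{equation}\label{eq:uniform}
		\sup_k\CC(\mu_{\Sigma_k})<8\pi .
	\end{equation}
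	The diameters are bounded away from zero since $v_0>0$, and
	\begin{equation*}
		\int|H_k|^2\,\ud\mu_{\Sigma_k}\le8\CH_{c_0}(\Sigma_k)+2c_0^2a_0 .
	\end{equation*}
	Thus Theorem~\ref{thm:compactness} applies to the parametrisations provided by Theorem~\ref{thm:isothermal}. Along a subsequence, the $\Sigma_k$ lie in a fixed ball and $\mu_{\Sigma_k}\to\mu_f$, where $f\colon M\to\R^3$ is a branched conformal immersion with connected image, and the components of $M$ have genus at most $G$.

	By \eqref{eq:uniform} and Lemma~\ref{lem:density}, $\Theta_*(\mu_f,y)<2$ for all $y\in\R^3$. According to Theorem~\ref{thm:branch}, $f$ is therefore injective and has $m=0$ at every point, so it is a conformal immersion. Being homeomorphic to $f(M)$, the surface $M$ is connected. By Lemma~\ref{lem:bilipschitz}, $\Sigma\vcentcolon=f(M)$ is a weak surface of genus at most $G$, and $\mu_f=\mu_\Sigma$ by the area formula.

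	Now Lemma~\ref{lem:lsc} shows that $\CA(\Sigma)=a_0$, $\CV(\Sigma)=v_0$, and $\CH_{c_0}(\Sigma)=\eta_*$. By Lemma~\ref{lem:smooth}, $\Sigma\in\mathcal S_G$. Consequently $\eta_G\le\CH_{c_0}(\Sigma)=\eta_*\le\eta_G$.
\end{proof}

\end{document}
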